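\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{pro}[theo]{\bf Proposition}
\newtheorem{cor}[theo]{\bf Corollary}
\newtheorem{defi}[theo]{\bf Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\\}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1}\par\noindent\ignorespaces}{\hfill$\Box$\par\bigskip}

\begin{document}

\title{\bf Time periodicity of sliding charge density waves\\ in infinite random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study an overdamped elastic lattice, pulled by a constant force $\sigma$ through independent periodic potentials with random phases. The standard example is the Fukuyama--Lee--Rice model of a charge density wave. When there are finitely many sites, Middleton's theorem says that a sliding solution becomes periodic in time. We prove this for the infinite lattice $\Z^d$, in every dimension and for every $\sigma$ outside the pinning interval. Almost surely, the motion of each site becomes periodic, with one deterministic period shared by all the sites. We also obtain exactly periodic sliding states and a Liouville theorem for entire solutions. No smallness of the disorder is required.

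\section{Introduction}

\subsection{General motivation}

The lattice Fukuyama--Lee--Rice model \cite{FL,LR,Fi} is the system
\begin{equation}\label{eq:flr}
\dot u_x=\Delta u_x+k_x\sin\big(2\pi(u_x-\beta_x)\big)+\sigma,\qquad x\in\Z^d,
\end{equation}
where $\Delta u_x=\sum_{|y-x|=1}(u_y-u_x)$. The unknown $u_x(t)\in\R$ is the phase of a charge density wave at the impurity $x$, and $\sigma$ is the applied field. The strengths $k_x\ge0$ are bounded and i.i.d., and the phases $\beta_x$ are i.i.d., uniform on $[0,1]$ and independent of the strengths. One can also read \eqref{eq:flr} as a Frenkel--Kontorova lattice in which each particle has its own substrate.

Above a threshold force the wave slides. Different regions feel different amounts of friction, and in isolation they would oscillate at different frequencies. The question of \emph{temporal order} is whether the elastic coupling locks all of them to a single frequency $v$, in the sense that
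\begin{equation}\label{eq:order}
u_x(t+1/v)-u_x(t)\longrightarrow 1\quad\mbox{as }t\to+\infty,\quad\mbox{for every }x.
\end{equation}
This is much stronger than the existence of a common mean velocity, which would still allow quasi-periodic or chaotic fluctuations. We prove \eqref{eq:order} for the more general equation
\begin{equation}\label{eq:main}
\dot u_x=\Delta u_x+f_x(u_x)+\sigma,\qquad x\in\Z^d,
\end{equation}
where the $f_x$ are independent periodic functions with random phases.

For finitely many sites, \eqref{eq:order} is due to Middleton \cite{Mi}; see also \cite{MF}. Baesens and MacKay \cite{BM} gave a complete treatment of spatially periodic Frenkel--Kontorova chains. In the physics literature this periodicity is carried over to infinite samples, where it underlies the notion of temporal long-range order (Balents and Fisher \cite{BF}). The passage to infinite volume has been supported by expansions at large velocity \cite{SCF} and by mean field theory \cite{Fi}. To our knowledge it has not been proved in any dimension, even for large $\sigma$.

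The rigorous results for infinite systems follow three approaches. The first one constructs periodic solutions from hull functions, for chains of identical particles: see Forcadel, Imbert and Monneau \cite{FIM} and Qin \cite{Q}. The second one, due to Slijep\v cevi\'c \cite{Sl}, counts intersections of solutions. It shows that the translation invariant stationary measures of a homogeneous chain with bounded spacings are carried by equilibria and periodic sliding states. This is the closest earlier result that we know, and its method is one-dimensional. The third approach treats interfaces in random media by percolation and renormalization, see \cite{BT,DS,FI}. It concerns pinning and mean velocities, and does not describe the motion on time scales of order one.

Two difficulties appear in an infinite random medium. The strains are expected to be unbounded \cite{CM}, so that one cannot count on the compactness used for homogeneous chains. Moreover, at any given time some remote regions still oscillate at a wrong frequency, and \eqref{eq:order} is in general not uniform in $x$ (see the Appendix). This defeats the finite volume argument, which follows an extremum over all the sites.

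Our proof has three parts. We first prescribe the velocity, and show that all the time-periodic motions of a large cube feel nearly the same mean friction. The error is summable over geometric scales. We then use these periodic motions as test functions, and obtain a regularity estimate at large scales for arbitrary solutions. It controls the local frequency, uniformly in time, outside a family of finite clusters. Finally, a sliding argument turns this control into exact periodicity.

We use several known techniques. Comparing velocities by means of monotone profiles, and adjusting the force in the hull function problem to a prescribed velocity, are done for homogeneous lattices by Al Haj and Monneau \cite{AM}. The statistical tilt symmetry is classical in physics \cite{NF}; a related symmetry is combined with a discretization of the tilts by Otto and Palmieri \cite{OP}. The decay of a subadditive quantity across scales follows a strategy of Caffarelli and Souganidis \cite{CS} and Armstrong and Smart \cite{AS} for uniformly elliptic equations. Regularity at large scales goes back to Avellaneda and Lin \cite{AvL}, and to \cite{AS2,ArL} in random media. We also use Simon's blow-up argument \cite{Si}, a renormalization in the manner of Gou\'er\'e \cite{Go}, and the sliding method \cite{BN}.

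\subsection{Main results}

Let $d\ge1$. We work on a complete probability space, under the following hypotheses.

\medskip
\noindent{\bf Assumption (A), on the medium:}
\begin{description}
\item[\quad Independence:] the random functions $f_x:\R\to\R$, $x\in\Z^d$, are i.i.d.
\item[\quad Regularity:] they are $1$-periodic, and $|f_x|\le M$, ${\rm Lip}(f_x)\le M$ for some constant $M\ge1$.
\item[\quad Random phase:] for every $\beta\in\R$, the function $f_0(\cdot-\beta)$ has the same law as $f_0$.
\end{description}

\noindent{\bf Assumption (B), on the initial datum:}
\[
\sup_x|\Delta u^0_x|<\infty\qquad\mbox{and}\qquad u^0_x=o(|x|^2)\quad\mbox{as }|x|\to\infty.
\]

The model \eqref{eq:flr} satisfies (A). Assumption (B) covers all bounded perturbations of affine functions, and $u^0$ is allowed to depend on the medium. By the Cauchy--Lipschitz theorem, \eqref{eq:main} has a unique solution with $u(0)=u^0$ and $u-u^0\in C^1([0,\infty);\ell^\infty)$.

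\begin{defi}\label{d:slide}{\bf (Sliding state)}\\
A sliding state of velocity $v\neq0$ is a solution $U$ of \eqref{eq:main} on $\Z^d\times\R$ such that each $U_x$ is monotone, $U_x(0)=o(|x|^2)$, and
\[
U_x(t+1/v)=U_x(t)+1\quad\mbox{for all }x\in\Z^d,\ t\in\R.
\]
\end{defi}

\begin{theo}\label{t:main}{\bf (Temporal order in infinite volume)}\\
Assume (A). There are deterministic numbers $\sigma^-\le\sigma^+$ in $[-M,M]$ and a deterministic continuous nondecreasing function $V:\R\to\R$, which vanishes exactly on $[\sigma^-,\sigma^+]$ and is locally bi-Lipschitz elsewhere, with the following properties. Almost surely, they hold simultaneously for all $\sigma\in\R$ and all $u^0$ satisfying (B).

\smallskip
\noindent{\bf 1- Mean velocity}\\
For every $x$, we have $u_x(t)/t\to V(\sigma)$ as $t\to+\infty$.

\smallskip
\noindent{\bf 2- Sliding regime: $\sigma\notin[\sigma^-,\sigma^+]$ and $v:=V(\sigma)$}
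\begin{itemize}
\item[$(i)$]{\bf (Asymptotic periodicity)}\\
For every $x$, we have $u_x(t+1/v)-u_x(t)\to1$ as $t\to+\infty$.
\item[$(ii)$]{\bf (Existence and attraction of sliding states)}\\
Every sequence $t_j\to+\infty$ has a subsequence for which there are affine functions $a_j$ with integer coefficients and a sliding state $U$ of velocity $v$ such that
\[
u_x(t_j+t)-a_j(x)\longrightarrow U_x(t)\quad\mbox{locally uniformly on }\Z^d\times\R.
\]
\item[$(iii)$]{\bf (Liouville property)}\\
Every solution $U$ on $\Z^d\times\R$ with $\sup|\dot U|<\infty$ and $U_x(t)=vt+o(|x|^2+|t|)$ is a sliding state of velocity $v$.
\end{itemize}
\end{theo}

Part 2 is the main result, and Part 1 is obtained on the way. Subtracting $a_j$ is an exact symmetry of \eqref{eq:main}, which does not change the phases modulo $1$. The growth condition in (B) cannot be relaxed to $O(|x|^2)$, since the datum $q|x|^2/(2d)$ leads to the velocity $V(\sigma+q)$.

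For $u^0=0$, spatial averages are expectations by the ergodic theorem, and dominated convergence applies by Lemma \ref{l:comp} below. Hence the current $j(t)=\E\,\dot u_0(t)$ satisfies $j(t+1/v)-j(t)\to0$. Also
\[
\lim_{t\to+\infty}\E\,e^{2\pi i\,(u_0(t+n/v)-u_0(t))}=1\quad\mbox{for every integer }n,
\]
so the temporal correlations considered in \cite{BF} do not decay.

The other half of Middleton's theorem is the uniqueness of the periodic orbit. We make no such claim in infinite volume, and we leave the following.

\medskip
\noindent{\bf Open question:}\\
Is the sliding state unique, up to the symmetries, once a mean strain is prescribed in a suitable sense? Does the current $j(t)$ converge to a constant?

\subsection{Organization of the paper}

Section \ref{S2} collects deterministic tools. In Section \ref{S3} we determine, with an error estimate, the force $\Sigma(v)$ which sustains a given velocity $v>0$. In Section \ref{S4} we invert $\Sigma$, identify the mean velocity and study the set of good sites. Section \ref{S5} contains the regularity estimate. Section \ref{S6} derives periodicity from it and proves Theorem \ref{t:main}. The Appendix shows that the convergence need not be uniform in space.

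\section{Useful results}\label{S2}

We set $Q_r(z)=\{x\in\Z^d:|x-z|_\infty<r/2\}$ and $Q_r=Q_r(0)$. A number is \emph{triadic} if it belongs to $\{1,3,9,\dots\}$. For triadic $r$, the \emph{grid cubes} of side $r$ are the $Q_r(z)$ with $z\in r\Z^d$. They tile $\Z^d$ and every larger grid cube. The set of sites outside $Q$ with a neighbor in $Q$ is $\partial Q$, and $\overline Q=Q\cup\partial Q$.

We write $\av{\phi}{Q}$ for the average over $Q$, $\phi^{[\ell]}(z)=\av{\phi}{Q_\ell(z)}$ for the moving average, and $D$ for forward differences. A \emph{quadratic} is a polynomial in $x$ of degree at most two. Its discrete and continuous second derivatives agree. Constants $C,c>0$ depend only on $d$ and $M$ unless we say otherwise, and $C_d$ depends only on $d$.

\begin{lem}\label{l:pot}{\bf (Estimates for the discrete Laplacian)}\\
Let $r$ be an odd integer.
\begin{itemize}
\item[$(i)$] If $\phi=0$ on $\partial Q_r$ and $|\Delta\phi|\le1$ in $Q_r$, then $|\phi|\le r\,{\rm dist}(\cdot,\partial Q_r)$ in $Q_r$. Odd reflections extend $\phi$ to a periodic function with $|\Delta\phi|\le1$ on $\Z^d$, and $\av{|D^2\phi|^2}{Q_r}\le C_d\av{|\Delta\phi|^2}{Q_r}$.
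\item[$(ii)$] Let $r\ge C_d$. Any $\phi$ satisfies $|D\phi|\le C_d(r^{-1}\max_{Q_r}|\phi|+r\max_{Q_r}|\Delta\phi|)$ in $Q_{2r/3}$. If $\phi$ is harmonic in $Q_r$, then $|D^k\phi|\le C_dr^{-k}\av{\phi^2}{Q_r}^{1/2}$ in $Q_{2r/3}$ for $0\le k\le3$.
\item[$(iii)$] If $|\Delta H|\le1$ on $\Z^d$ and $H=o(|x|^3)$, then on each cube $Q_r(z)$ the function $H$ is within $C_dr^2$ of a harmonic quadratic. Moreover $|H-H^{[r]}|\le C_dr^2$.
\item[$(iv)$] For each $\delta>0$ there are $\eta_0,r_0>0$, depending on $\delta$ and $d$, such that the following holds. If $r\ge r_0$, $|\Delta\psi|\le1$ in $Q_r$ and $\av{|D^2\psi|^2}{Q_r}\le\eta_0$, then $\psi$ is within $\delta r^2$ of an affine function on $Q_{r/3}$.
\end{itemize}
\end{lem}

\begin{proofof}{Lemma \ref{l:pot}}
For $(i)$, put $n=(r+1)/2$. Use the barriers $(n^2-x_i^2)/2$, reflect across the planes $x_i=\pm n$, and apply Parseval's identity on the torus of side $4n$. The estimates in $(ii)$ are classical, see \cite{Br} and \cite[Chapter 1]{La}.

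For $(iii)$, let $H_j$ be harmonic in $Q_{3^jr}(z)$ and equal to $H$ on its boundary, so that $|H-H_j|\le(3^jr)^2$. For $j\ge j_0(d)$, part $(ii)$ gives $|D^3(H_j-H_{j+1})|\le C_d/(3^jr)$ on $Q_{9r}(z)$. By the growth assumption, it also gives $D^3H_j\to0$ there. Thus $|D^3H_{j_0}|\le C_d/r$ on $Q_{9r}(z)$. The second order Newton polynomial of $H_{j_0}$ at $z$ is then within $C_dr^2$ of $H$ on $Q_r(z)$. Its Laplacian is $O(1/r)$, and we remove it by subtracting a multiple of $|x-z|^2$. The last assertion follows because a harmonic quadratic is equal to its moving average.

For $(iv)$, two applications of the Poincar\'e inequality give an affine $a$ with $\av{|\psi-a|^2}{Q_r}\le C_d\eta_0r^4$. Let $x\in Q_{r/3}$ and let $\theta>0$ be small. On $Q_{\theta r}(x)$, the function $\psi-a$ is within $C_d\theta^2r^2$ of a harmonic function. Hence $|(\psi-a)(x)|\le C_d(\theta^2+\theta^{-d/2}\sqrt{\eta_0})r^2$ by $(ii)$. We choose $\theta$, and then $\eta_0$ and $r_0$.
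\end{proofof}

\begin{lem}\label{l:comp}{\bf (Comparison principle and bounded velocity)}\\
A subsolution of \eqref{eq:main} which is initially below a supersolution stays below it. This holds on a finite set if they are ordered on its boundary, and on $\Z^d$ if their difference is bounded on bounded time intervals. Under (B), we have $\sup_{x,\,t\ge0}|\dot u_x(t)|<\infty$.
\end{lem}

\begin{proofof}{Lemma \ref{l:comp}}
The system is cooperative and Lipschitz, so comparison follows from Gronwall's lemma applied to the positive part of the difference. Choose an integer $n\ge\sup_{0\le s\le1}\|u(s)-u^0\|_\infty$. Since $u\pm n$ are solutions, $|u_x(t+s)-u_x(t)|\le n$ for all $t\ge0$ and $s\in[0,1]$. By the equation, $|\dot u_x(t+s)-\dot u_x(t)|\le4dn+2M$. Averaging in $s$ gives $|\dot u_x(t)|\le(4d+1)n+2M$.
\end{proofof}

The limits of rescaled solutions will solve parabolic equations in $\R^d$. For $X=(x,t)$ we put $\|X\|=\max(|x|_\infty,\sqrt{|t|})$. For $0<\lambda\le\Lambda$ we put
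\[
{\cal M}^+(q)=\max(\lambda q,\Lambda q),\qquad{\cal M}^-(q)=\min(\lambda q,\Lambda q),\qquad{\cal D}=(-\tfrac14,\tfrac14)^d\times(-\tfrac12,0].
\]

\begin{pro}\label{p:par}{\bf (Regularity for uniformly parabolic equations)}\\
There are $\alpha\in(0,1/2]$ and $C_1$, depending only on $d,\lambda,\Lambda$, with the following properties. The equations are understood in the viscosity sense, for $t<0$.
\begin{itemize}
\item[$(i)$] Let $w$ be continuous on $\R^d\times(-\infty,0]$, with $w(X)=O(1+\|X\|^\alpha)$. If ${\cal M}^-(\Delta w)\le w_t\le{\cal M}^+(\Delta w)$, then $w$ is constant.
\item[$(ii)$] Let $W:\R\to\R$ vanish at $0$ and have its difference quotients in $[\lambda,\Lambda]$. Let $w$ be continuous on ${\cal D}$, with $|w|\le1$ and $w_t=W(\Delta w)$. Then there is a quadratic $P$ such that, with $\nu=W(\Delta P)$,
\[
|\nu|+|D^2P|\le C_1\qquad\mbox{and}\qquad|w(X)-\nu t-P(x)|\le C_1\|X\|^{2+\alpha}\quad\mbox{on }{\cal D}.
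\]
\end{itemize}
\end{pro}

\begin{proofof}{Proposition \ref{p:par}}
We use two published interior estimates. A function which satisfies both parabolic Pucci inequalities has its $C^{\bar\alpha}$ norm controlled by its sup norm, for some $\bar\alpha(d,\lambda,\Lambda)>0$ (Krylov--Safonov, see \cite{Wa}). If $F$ is uniformly elliptic, $F(0)=0$ and $w_t=F(D^2w)$, then $w_t$ exists and has a H\"older norm controlled by $\sup|w|$ (\cite[Theorem 1.1]{CK}; no convexity is needed). Take $\alpha$ smaller than both exponents.

Part $(i)$ follows from the first estimate on large cylinders. In $(ii)$, the second estimate bounds $w_t$ in $C^\alpha$ near the origin. Adding a large multiple of $(t-t_0)^2$ to test functions and using the continuity of $w_t$, we see that each time slice is a viscosity solution of $\Delta w=W^{-1}(w_t)$. By the Schauder estimates the slices are bounded in $C^{2,\alpha}$, up to $t=0$. We take for $P$ the Taylor polynomial of $w(\cdot,0)$ at $0$, so that $\nu=w_t(0,0)$.
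\end{proofof}

\section{Hull functions with prescribed velocity}\label{S3}

In this section $v>0$ is given and the force is an unknown. We put $\kappa(v)=(2d+M)/v$, and we look for solutions of the form $u_x(t)=h_x(vt)$.

\begin{defi}\label{d:hull}{\bf (Hull function on a finite set)}\\
Let $h_x:\R\to\R$, $x\in\Z^d$, be continuous nondecreasing functions with $h_x(s+1)=h_x(s)+1$, and let $\sigma\in\R$. Define the mean position and the friction by
\[
\bar h_x=\int_0^1(h_x(s)-s)\,ds,\qquad\rho_x=\Delta\bar h_x+\sigma.
\]
We call $h$ a hull function on the finite set $Q$, with velocity $v$ and force $\sigma$, if
\begin{equation}\label{eq:hull}
vh_x'=\Delta h_x+f_x(h_x)+\sigma\quad\mbox{for }x\in Q,
\end{equation}
and if $\bar h=o(|x|^3)$ and $|\rho-v|\le3M$ on the whole of $\Z^d$.
\end{defi}

This notion involves only the $f_x$ with $x\in Q$, and it is inherited by subsets of $Q$. The two global conditions are there to make Lemma \ref{l:pot} $(iii)$ available at all scales.

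\begin{lem}\label{l:hull}{\bf (Basic properties of hull functions)}
\begin{itemize}
\item[$(i)$] We have $|h_x(s)-s-\bar h_x|\le1$ everywhere. For $x\in Q$, we have $|\rho_x-v|\le M$ and $e^{-\kappa(v)}\le h_x'\le e^{\kappa(v)}$.
\item[$(ii)$] If $P$ is a quadratic, then $h+P$ is a hull function for the medium $f^P_x=f_x(\cdot-P(x))$, with force $\sigma-\Delta P$ and the same friction. For deterministic $P$, the media $f^P$ and $f$ have the same law. They are equal if $P$ has integer coefficients.
\item[$(iii)$] Let $Q=Q_r(z)$ with $r$ odd, let $P$ be a quadratic, and let $|\sigma+\Delta P-v|\le M$. There is a hull function on $Q$ with force $\sigma$ such that $\phi=\bar h-P$ vanishes on $\partial Q$, is periodic, and satisfies $|\Delta\phi|\le2M$ on $\Z^d$.
\end{itemize}
\end{lem}

\begin{proofof}{Lemma \ref{l:hull}}
The periodic function $h_x(s)-s$ has oscillation at most $1$. Integration of \eqref{eq:hull} gives $\rho_x=v-\int_0^1f_x(h_x)\,ds$. For $s<s'$, the monotonicity of the neighbors gives
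\[
v\big(h_x'(s')-h_x'(s)\big)\ge-(2d+M)\big(h_x(s')-h_x(s)\big),
\]
so that $e^{\kappa(v)s}h_x'(s)$ is nondecreasing. As $h_x'$ is periodic with mean $1$, part $(i)$ follows. Part $(ii)$ is immediate from (A).

For $(iii)$, let $-\Delta\chi=2M$ in $Q$ and $\chi=0$ on $\partial Q$. Then $P+vt-\chi$ is a subsolution of \eqref{eq:main} in $Q$, and $P+vt+\chi$ is a supersolution. The solution $u$ with initial value $P-\chi$ and boundary value $P+vt$ lies between them. In particular $u(s)\ge u(0)+vs$. By comparison, $u$ is nondecreasing in time and $u(t+1/v)\ge u(t)+1$. Therefore $u((s+n)/v)-n$ increases, as $n\to\infty$, to a finite limit $h(s)$ on $\overline Q$. This limit is nondecreasing, satisfies $h(s+1)=h(s)+1$, solves \eqref{eq:hull}, and equals $P+s$ on $\partial Q$. In $Q$, the function $\phi=\bar h-P$ has $|\Delta\phi|=|\rho-\sigma-\Delta P|\le2M$. We extend $\phi$ by odd reflections and set $h_x(s)=s+P(x)+\phi(x)$ outside $Q$. Then $|\rho-v|\le3M$ everywhere.
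\end{proofof}

\begin{lem}\label{l:vel}{\bf (Comparison of forces and velocities)}\\
For $i=1,2$, let $h^i$ be a hull function on $Q$ with velocity $v_i$ and force $\sigma_i$, in the same medium. Assume that
\[
\min_{\partial Q}(\bar h^2-\bar h^1)>\min_Q(\bar h^2-\bar h^1)+4.
\]
Then $\sigma_2-\sigma_1\le(v_2-v_1)\theta$ for some $\theta$ which lies in $[e^{-\kappa(v_i)},e^{\kappa(v_i)}]$ for $i=1,2$.
\end{lem}

\begin{proofof}{Lemma \ref{l:vel}}
Choose $s_0$ such that the minimum of $h^2_x(s+s_0)-h^1_x(s)$ over $\overline Q\times\R$ is zero. This difference is within $2$ of $s_0+\bar h^2_x-\bar h^1_x$, so the minimum is attained at a site of $Q$. There the two functions have the same value and the same derivative $\theta$, and their difference has a nonnegative Laplacian. We subtract the two equations.
\end{proofof}

Let $\mu^+(Q)$ and $\mu^-(Q)$ be the supremum and the infimum of $\av{\rho}{Q}$ over all hull functions on $Q$ with velocity $v$ and arbitrary force. They lie in $[v-M,v+M]$, and they are independent for disjoint sets. Their measurability, and that of the events below, holds because projections of Borel subsets of Polish spaces are universally measurable.

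For triadic $r$ we set
\[
m^\pm(r)=\E\,\mu^\pm(Q_r),\qquad\gamma(r)=m^+(r)-m^-(r)\in[0,2M].
\]
By restriction to grid cubes, $m^+$ is nonincreasing and $m^-$ is nondecreasing.

\begin{lem}\label{l:hoef}{\bf (Bounds on the local friction)}\\
Let $r<\ell\le R$ be triadic and $\tau\ge Cr/\ell$. There is an event ${\cal H}(r,\ell,R,\tau)$, determined by the medium in $Q_R$, whose complement has probability at most $2(2R/r)^de^{-c\tau^2\ell/r}$, and on which every hull function on $Q_R$ with velocity $v$ satisfies
\[
m^-(r)-\tau\le\rho^{[\ell]}\le m^+(r)+\tau\quad\mbox{in }Q_{R-\ell+1}.
\]
\end{lem}

\begin{proofof}{Lemma \ref{l:hoef}}
For $z\in Q_{R-\ell+1}$, consider the family of grid cubes of side $r$ contained in $Q_\ell(z)$. Up to an error $Cr/\ell$, the number $\rho^{[\ell]}(z)$ lies between the means of $\mu^-$ and of $\mu^+$ over this family. There are at most $(2R/r)^d$ such families, each with at least $\ell/(2r)$ members. We require that all these means be within $\tau/2$ of their expectations, and we use Hoeffding's inequality.
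\end{proofof}

The next result is the main probabilistic estimate.

\begin{pro}\label{p:rate}{\bf (The velocity determines the friction)}\\
There is a number $\Sigma(v)\in[v-M,v+M]$ such that, for all triadic $r$,
\[
m^-(r)\le\Sigma(v)\le m^+(r)\qquad\mbox{and}\qquad\gamma(r)\le Ce^{-c\sqrt{\log r}}.
\]
The constants do not depend on $v$.
\end{pro}

\begin{proofof}{Proposition \ref{p:rate}}
We fix $\delta=10^{-4}/d$. We will choose $\eta\in(0,1)$ small, depending on $d$, and then $C_0\ge1$ large, depending on $d,M,\eta$. We claim that if $\gamma:=\gamma(r)>0$ and $N\ge C_0\gamma^{-3}$ is triadic, then
\begin{equation}\label{eq:contract}
\gamma(N^4r)\le(1-\eta)\gamma.
\end{equation}
Since $\gamma\le2M$, both $N$ and $N\gamma$ are as large as we wish, and $\gamma\ge N^{-1/3}$. Put
\[
\ell=Nr,\qquad L=N^2r,\qquad R=N^4r,\qquad m^\pm=m^\pm(r).
\]
Suppose that \eqref{eq:contract} fails. By monotonicity we then have
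\begin{equation}\label{eq:stall}
m^+(R)\ge m^+-\eta\gamma\qquad\mbox{and}\qquad m^-(R)\le m^-+\eta\gamma.
\end{equation}

For a quadratic $P$, let ${\cal E}^\pm(P,z)$ be the event that there exist a hull function $h$ on $Q_L(z)$, with velocity $v$ and some force $\sigma$, and an affine function $a$, such that
\[
|\sigma+\Delta P-m^\pm|\le\delta\gamma,\qquad|\bar h-P-a|\le\delta\gamma L^2\quad\mbox{on }Q_{L/3}(z).
\]
By Lemma \ref{l:hull} $(ii)$, its probability $p^\pm$ depends neither on $P$ nor on $z$. Moreover the event is unchanged if we add to $P$ a quadratic with integer coefficients. In Steps 1 to 3 we show that $p^+>1/2$. Assume on the contrary that $p^+\le1/2$.

\step{Step 1: choice of a medium}
Let ${\cal N}$ be the set of quadratic forms with coefficients in $N^{-1}\Z$. It has at most $N^{d^2}$ classes modulo the forms with integer coefficients. Consider the following conditions.
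\begin{itemize}
\item[(a)] The event ${\cal H}(r,\ell,R,\eta\gamma)$ occurs.
\item[(b)] For each $P\in{\cal N}$ and each grid cube $Q^*\subset Q_R$ of side $NL$, the event ${\cal E}^+(P,z)$ occurs for at most three quarters of the grid cubes $Q_L(z)\subset Q^*$.
\item[(c)] $\mu^+(Q_R)>m^+-2\eta\gamma$.
\end{itemize}
Condition (a) fails with probability at most $2(2N^4)^d\exp(-c\eta^2N^{1/3})$. By independence and Hoeffding's inequality, (b) fails with probability at most $N^{d+d^2}e^{-N/8}$. The variable $\mu^+(Q_R)-m^++2\eta\gamma$ is at most $6M$, and its mean is at least $\eta\gamma$ by \eqref{eq:stall}. So (c) has probability at least $\eta N^{-1/3}/(6M)$. For $C_0$ large, there is therefore a medium which satisfies the three conditions. We fix it, together with a hull function $h$ on $Q_R$, of force $\sigma$, such that $\av{\rho}{Q_R}>m^+-2\eta\gamma$.

\step{Step 2: the local friction of $h$ is almost constant}
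Set
\[
P_0=\frac{m^+-\sigma}{2d}|x|^2,\qquad H=\bar h-P_0,\qquad G=H^{[\ell]},\qquad\xi=\Delta G=\rho^{[\ell]}-m^+.
\]
We have $|\Delta H|\le4M$ on $\Z^d$, so Lemma \ref{l:pot} $(iii)$ applies to $H$ and to $G$. In particular $|H-G|\le C\ell^2$. On $Q':=Q_{R-\ell+1}$, condition (a) gives $-2\gamma\le\xi\le\eta\gamma$. Moreover
\[
\av{\xi}{Q'}\ge\av{\rho}{Q_R}-m^+-C\ell/R\ge-3\eta\gamma.
\]
It follows that $\av{|\xi|}{Q'}\le5\eta\gamma$ and $\av{\xi^2}{Q'}\le10\eta\gamma^2$.

\step{Step 3: one quadratic fits $h$ on most cubes}
Let $\Delta\phi=\xi$ in $Q'$ and $\phi=0$ on $\partial Q'$. By Lemma \ref{l:pot} $(i)$, we have $|\phi|\le CR^2$, and some grid cube $Q^*\subset Q_{R/3}$ of side $NL$ satisfies
\[
\av{|D^2\phi|^2}{Q^*}\le C_d\,\eta\gamma^2.
\]
The function $G-\phi$ is harmonic in $Q'$ and within $CR^2$ of a harmonic quadratic. Hence $|D^3(G-\phi)|\le C/R$ on $Q_{R/2}$. On $Q^*$, the matrix $D^2(G-\phi)$ is thus within $C/N$ of a constant matrix with zero trace. We can therefore find $P\in{\cal N}$ with
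\[
|D^2(G-\phi+P_0-P)|\le C/N\quad\mbox{on }Q^*,\qquad|\sigma+\Delta P-m^+|=|\Delta(P-P_0)|\le C/N.
\]
Let $\psi=G+P_0-P$. As $N\gamma$ is large, we obtain $|\sigma+\Delta P-m^+|\le\delta\gamma$ and
\[
|\Delta\psi|\le3\gamma\quad\mbox{on }Q^*,\qquad\av{|D^2\psi|^2}{Q^*}\le C_d\,\eta\gamma^2.
\]
By Markov's inequality, the average of $|D^2\psi|^2$ is at most $5C_d\eta\gamma^2$ on at least four fifths of the grid cubes $Q_L(z)\subset Q^*$. We choose $\eta$ so that Lemma \ref{l:pot} $(iv)$, with $\delta/6$ in place of $\delta$, applies to $\psi/(3\gamma)$ on these cubes. Then $\psi$ is within $\delta\gamma L^2/2$ of an affine function on $Q_{L/3}(z)$. Also
\[
|\bar h-P-\psi|=|H-G|\le CL^2/N^2\le\delta\gamma L^2/2.
\]
So ${\cal E}^+(P,z)$ occurs for all these cubes, which contradicts (b). Hence $p^+>1/2$. The same argument with the inequalities reversed gives $p^->1/2$.

\step{Step 4: proof of \eqref{eq:contract}}
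Let $P_1=\gamma|x|^2/(4d)$. Since $p^++p^->1$, there is a medium in ${\cal E}^-(0,0)\cap{\cal E}^+(P_1,0)$. Let $h^1$ and $h^2$ be the corresponding hull functions. Their forces satisfy
\[
\sigma_2-\sigma_1\ge\gamma-\gamma/2-2\delta\gamma>0.
\]
On $Q_{L/3}$, the difference $\bar h^2-\bar h^1$ is within $2\delta\gamma L^2$ of $P_1$ plus an affine function. By adding to $h^2$ a linear function with integer coefficients, we may assume that the slope of this affine function lies in $[-1,1]^d$. On $\partial Q_{L/9}$, the difference then exceeds its value at $0$ by at least
\[
\frac{\gamma L^2}{1296\,d}-dL-4\delta\gamma L^2>4,
\]
because $\gamma L\ge\gamma N$ is large. Lemma \ref{l:vel} with $v_1=v_2$ gives $\sigma_2\le\sigma_1$. This contradiction proves \eqref{eq:contract}.

\step{Step 5: iteration}
Let $\gamma_n=2M(1-\eta)^n$ and $r_0=1$. Suppose that $\gamma(r_n)\le\gamma_n$. Let $N$ be the least triadic number above $C_0\gamma_{n+1}^{-3}$, and put $r_{n+1}=N^4r_n$. Then $\gamma(r_{n+1})\le\gamma_{n+1}$, by monotonicity if $\gamma(r_n)\le\gamma_{n+1}$ and by \eqref{eq:contract} otherwise. Since $\log r_n\le Cn^2$, the bound on $\gamma(r)$ follows. We define $\Sigma(v)$ as the common limit of $m^\pm(r)$.
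\end{proofof}

\section{Good cubes and properties of the velocity}\label{S4}

For large triadic $r$, let $r'$ and $\ell$ be the largest triadic numbers not exceeding $r^{1/4}$ and $r^{1/2}$. We say that $Q_r(y)$ is \emph{$v$-regular} if the translate by $y$ of the event ${\cal H}(r',\ell,r,r^{-1/16})$ occurs, for the velocity $v$. This fails with probability at most $Ce^{-r^c}$.

\begin{lem}\label{l:corr}{\bf (Hull functions close to a given quadratic)}\\
There is a function $\eps(R)=Ce^{-c\sqrt{\log R}}\ge1/R$ with the following property. If $Q=Q_r(y)$ is $v$-regular, then for every quadratic $P$ there is a hull function on $Q$, with velocity $v$ and force $\Sigma(v)-\Delta P$, such that
\[
|h_x(s)-s-P(x)|\le\eps(r^2)\,r^2\quad\mbox{on }\overline Q\times\R.
\]
\end{lem}

\begin{proofof}{Lemma \ref{l:corr}}
Take $h$ and $\phi$ from Lemma \ref{l:hull} $(iii)$, so that $\Delta\phi=\rho-\Sigma(v)$. By Lemma \ref{l:pot}, $|\phi-\phi^{[\ell]}|\le C\ell^2$ everywhere, and $|\phi|\le Cr\ell$ on $\overline Q\setminus Q_{r-\ell+1}(y)$. In $Q_{r-\ell+1}(y)$ we have $|\Delta\phi^{[\ell]}|\le\gamma(r')+r^{-1/16}$. The maximum principle gives $|\phi|\le C(\gamma(r')+r^{-1/16})r^2$ on $\overline Q$. We conclude with Proposition \ref{p:rate} and Lemma \ref{l:hull} $(i)$.
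\end{proofof}

The function $\eps$ is fixed from now on.

\begin{pro}\label{p:lip}{\bf (Strict monotonicity and continuity of the force)}\\
For $0<v<v'$ we have
\[
e^{-\kappa(v)}\le\frac{\Sigma(v')-\Sigma(v)}{v'-v}\le e^{\kappa(v)}.
\]
\end{pro}

\begin{proofof}{Proposition \ref{p:lip}}
Let $\{v_1,v_2\}=\{v,v'\}$ and $\delta>0$. For large $r$, there is a medium in which $Q_r$ is regular for both velocities. Apply Lemma \ref{l:corr} with $(v_1,P=0)$ and with $(v_2,P=\delta|x|^2)$. For $r$ large enough, Lemma \ref{l:vel} gives $\Sigma(v_2)-2d\delta-\Sigma(v_1)\le(v_2-v_1)\theta$ with $e^{-\kappa(v)}\le\theta\le e^{\kappa(v)}$. We let $\delta\to0$ and use both orderings of $v_1,v_2$.
\end{proofof}

We define $\sigma^+=\lim_{v\to0^+}\Sigma(v)\in[-M,M]$ and $V=\Sigma^{-1}:(\sigma^+,\infty)\to(0,\infty)$. This function is increasing and locally bi-Lipschitz, and it tends to $0$ at $\sigma^+$.

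\begin{defi}\label{d:good}{\bf (Good pairs, upper and lower polynomials)}\\
For large triadic $R$, the pair $(z,R)$ is good if $Q_r(y)$ is $v$-regular for all $y\in Q_R(z)$, all triadic $r\in[\sqrt R,R]$ and all $v\in R^{-1}\Z\cap(0,R]$. For small $R$ no pair is good.

Fix $\sigma$ and a compact interval $J\subset(0,\infty)$. Let $\varphi=\omega t+P(x)$ with $P$ a quadratic, and $q=\sigma+\Delta P$. We say that $\varphi$ is
\begin{itemize}
\item[-] upper, if $\omega\ge q+M$, or if $\omega\ge v'$ and $q\le\Sigma(v')$ for some $v'\in J$;
\item[-] lower, if $\omega\le q-M$, or if $\omega\le v'$ and $q\ge\Sigma(v')$ for some $v'\in J$.
\end{itemize}
\end{defi}

The goodness of $(z,R)$ is determined by the medium in $Q_{2R}(z)$. By a union bound, it fails with probability at most $Ce^{-R^c}$.

\begin{lem}\label{l:max}{\bf (Approximate maximum principle)}\\
Let $(z,R)$ be good, with $J\subset[1/R,R]$. Let $Q=Q_r(y)$ with $y,r$ as in Definition \ref{d:good}. Let $u$ solve \eqref{eq:main} in $Q\times[t_0,t_1]$, where $t_1-t_0\le r^2$, and put $\Gamma=(Q\times\{t_0\})\cup(\partial Q\times[t_0,t_1])$. If $\varphi$ is upper, then
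\[
u-\varphi\le\max_\Gamma(u-\varphi)+3\eps(R)r^2\quad\mbox{in }Q\times[t_0,t_1].
\]
If $\varphi$ is lower, the same holds for $\varphi-u$.
\end{lem}

\begin{proofof}{Lemma \ref{l:max}}
Let $m=\max_\Gamma(u-\varphi)$. If $\omega\ge q+M$, then $\varphi+m$ is a supersolution and we are done. Otherwise choose $v''\in R^{-1}\Z\cap(0,R]$ with $v'\le v''\le v'+1/R$, and let $h$ be given by Lemma \ref{l:corr} for $v''$ and $P$. Its force is at least $\sigma$. Since $h'\ge0$ and $\omega+1/R\ge v''$, the function
\[
h_x\big(\omega t+(t-t_0)/R+m+\eps(R)r^2\big)
\]
is a supersolution. As $\eps(r^2)\le\eps(R)$, it lies between $\varphi+m$ and $\varphi+m+3\eps(R)r^2$. We conclude by comparison. For a lower polynomial we round $v'$ downwards and argue symmetrically.
\end{proofof}

\begin{cor}\label{c:lln}{\bf (Mean velocity)}\\
Suppose that $(0,R)$ is good for all large triadic $R$, which is almost surely the case. Let $\sigma>\sigma^+$, $v=V(\sigma)$, and let $u^0$ satisfy (B). Then
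\[
u_x(t)=vt+o(|x|^2+t)\quad\mbox{as }|x|^2+t\to\infty.
\]
\end{cor}

\begin{proofof}{Corollary \ref{c:lln}}
The hypothesis holds almost surely by the Borel--Cantelli lemma. Let $K=\sup|\dot u|$, $J=[v/2,2v]$, and let $\delta>0$ be small. By (B), $|u_y(s)|\le\delta|y|^2/2+C_\delta+Ks$. The polynomials
\[
\varphi^\pm(y,s)=V(\sigma\pm2d\delta)\,s\pm\delta|y|^2
\]
are respectively upper and lower. Given $(x,t)$, let $R$ be the least triadic number with $R^2\ge A(|x|^2+t)$, where $A=9+8(K+v)/\delta$. Then $\pm(u-\varphi^\pm)\le C_\delta$ on the parabolic boundary $\Gamma$ of $Q_R\times[0,t]$. For large $|x|^2+t$, Lemma \ref{l:max} gives
\[
\pm\big(u_x(t)-\varphi^\pm(x,t)\big)\le C_\delta+27A\,\eps(R)\,(|x|^2+t).
\]
We let $|x|^2+t\to\infty$, and then $\delta\to0$.
\end{proofof}

For triadic $b\ge27$ and an integer $n_0$, the set of \emph{good sites} is
\[
{\cal S}(b,n_0)=\{z\in\Z^d:\ (z,b^n)\mbox{ is good for all }n\ge n_0\}.
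\]

\begin{lem}\label{l:perc}{\bf (The bad sites do not percolate)}\\
If $n_0$ is large enough, depending on $b,d,M$, then almost surely all the connected components of $\Z^d\setminus{\cal S}(b,n_0)$ are finite.
\end{lem}

\begin{proofof}{Lemma \ref{l:perc}}
Write $R_n=b^n$. Let $B_n$ be the set of sites $z$ such that $(z,R_k)$ fails to be good for some $n_0\le k\le n$. Let $F_n(y)$ be the event that a path in $B_n\cap Q_{5R_n}(y)$ joins $Q_{R_n}(y)$ to the complement of $Q_{3R_n}(y)$. It is determined by the medium in $Q_{7R_n}(y)$, and we call $p_n$ its probability. Let $\pi_n\le C(5R_n)^de^{-R_n^c}$ be the probability that $(z,R_n)$ fails to be good for some $z\in Q_{5R_n}$.

Suppose that $F_{n+1}(0)$ occurs and that all the pairs $(z,R_{n+1})$, $z\in Q_{5R_{n+1}}$, are good. Then the path lies in $B_n$. If $Q_{R_n}(y)$ and $Q_{R_n}(y')$ are the grid cubes which contain its endpoints, both $F_n(y)$ and $F_n(y')$ occur. These events are independent, since $|y-y'|_\infty\ge(b-1)R_n$. Hence
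\[
p_{n_0}\le\pi_{n_0},\qquad p_{n+1}\le(5b)^{2d}p_n^2+\pi_{n+1}.
\]
Take $n_0$ so large that $\pi_n\le(5b)^{-2d}/4$ for all $n\ge n_0$. By induction $p_n\le(5b)^{-2d}/2$. Thus $p_{n+1}\le p_n/2+\pi_{n+1}$, and $p_n\to0$. A given site lies in an infinite component with probability at most $p_n+\sum_{k>n}\pi_k$, which tends to $0$.
\end{proofof}

\section{Regularity at large scales}\label{S5}

This section is deterministic. We fix $\sigma>\sigma^+$ and $K>0$, and we put
\[
v=V(\sigma),\qquad J=[v/2,2v],\qquad J'=[3v/4,3v/2],\qquad{\cal C}_R(z,t)=Q_R(z)\times[t-R^2,t].
\]
Constants may now also depend on $\sigma$, $K$ and the law of the medium. We call $\varphi=\omega t+P(x)$ \emph{balanced} if $\omega\in J'$ and $\sigma+\Delta P=\Sigma(\omega)$.

At large scales, solutions should obey $u_t=V(\sigma+\Delta u)$, an equation which degenerates on the pinning interval. The next lemma shows that this degeneracy is invisible when a solution is compared with a balanced polynomial.

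\begin{lem}\label{l:ell}{\bf (Ellipticity around a balanced polynomial)}\\
There are $0<\lambda\le\Lambda$ such that the difference quotients of $V$ on $\Sigma(J)$ lie in $[\lambda,\Lambda]$, and such that for every balanced $\varphi$ and every quadratic $P$, the polynomial $\varphi+\nu t+P$ is upper if $\nu\ge{\cal M}^+(\Delta P)$ and lower if $\nu\le{\cal M}^-(\Delta P)$.
\end{lem}

\begin{proofof}{Lemma \ref{l:ell}}
Let $0<\lambda_0\le\Lambda_0$ bound the difference quotients, and choose $q_0\in(0,M]$ with $\Sigma(J')+[-q_0,q_0]\subset\Sigma(J)$. Put
\[
\lambda=\min\Big(\frac12,\frac{\lambda_0q_0}{4M}\Big),\qquad\Lambda=\max\Big(\Lambda_0,1+\frac{2M}{q_0}\Big).
\]
Let $q=\Delta P$ and $\nu\ge{\cal M}^+(q)$. If $|q|\le q_0$, we use $v'=V(\Sigma(\omega)+q)\le\omega+\nu$ in Definition \ref{d:good}. If $-4M\le q<-q_0$, we use $v'=V(\Sigma(\omega)-q_0)\le\omega-\lambda_0q_0\le\omega+\nu$. In the remaining cases $\nu\ge q+2M$, and so $\omega+\nu\ge\Sigma(\omega)+q+M$. The lower case is symmetric.
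\end{proofof}

We keep these values of $\lambda,\Lambda$, and the corresponding $\alpha,C_1$ of Proposition \ref{p:par}. Functions on the lattice are extended to real $x$ by multilinear interpolation.

\begin{lem}\label{l:lim}{\bf (Limits of rescaled solutions)}\\
Let $R_j\to\infty$. Let $u^j$ solve \eqref{eq:main} in ${\cal C}_{R_j}(0,0)$, in a medium for which $(0,R_j)$ is good, and let $\varphi_j=\omega_jt+P_j$ be balanced. Suppose that $r_j/\sqrt{R_j}\to\infty$, that $A_j>0$ and $\eps(R_j)/A_j\to0$, and that
\[
w_j(x,t)=\frac{(u^j-\varphi_j)(y_j+r_jx,\ t_j+r_j^2t)}{A_jr_j^2}-c_j
\]
converges locally uniformly to $w$ in an open set, each compact subset of which is mapped into the convex hull of ${\cal C}_{R_j}(0,0)$ for large $j$. Then, in the viscosity sense,
\[
{\cal M}^-(\Delta w)\le w_t\le{\cal M}^+(\Delta w).
\]
If in addition $A_j\to0$ and $W_j(q):=\big(V(\Sigma(\omega_j)+A_jq)-\omega_j\big)/A_j$ converges pointwise to $W(q)$, then $w_t=W(\Delta w)$.
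\end{lem}

\begin{proofof}{Lemma \ref{l:lim}}
Suppose that the subsolution inequality fails at $X_0=(x_0,t_0)$. Take the parabolic Taylor polynomial of the test function, and add $2\delta(|x-x_0|^2+t_0-t)$ with $\delta$ small. We obtain $\psi=\nu t+P(x)$ such that $\nu>{\cal M}^+(\Delta P)$, or $\nu>W(\Delta P)$ in the second case, and
\begin{equation}\label{eq:strict}
w-\psi\le(w-\psi)(X_0)-\delta(|x-x_0|^2+t_0-t)\quad\mbox{near }X_0,\mbox{ for }t\le t_0.
\end{equation}
For large $j$, the polynomial
\[
\varphi_j(x,t)+A_jr_j^2\,\psi\big((x-y_j)/r_j,\ (t-t_j)/r_j^2\big)
\]
is upper. This follows from Lemma \ref{l:ell} in the first case, and from the choice $v'=V(\Sigma(\omega_j)+A_j\Delta P)$ in the second.

Fix a small $\theta>0$ and take a triadic $r\in[\theta r_j/3,\theta r_j]$. We apply Lemma \ref{l:max} to the cube of side $r$ centered at a site nearest to $y_j+r_jx_0$, and to the time interval of length $r^2$ ending at $t_j+r_j^2t_0$. After rescaling, its error is at most $3\eps(R_j)/A_j\to0$. Together with \eqref{eq:strict}, this gives $0\le-\delta\theta^2/36$ in the limit, which is absurd. The supersolution inequality is proved in the same way.
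\end{proofof}

\begin{pro}\label{p:flat}{\bf (Improvement of flatness)}\\
Let $b\ge27$ be triadic with $C_1b^{-\alpha}\le1/4$. There is $E_0>0$ with the following property. Let $(z,R)$ be good, let $u$ solve \eqref{eq:main} with $|\dot u|\le K$ in ${\cal C}_R(z,t)$, and let $\varphi$ be balanced, with coefficients $\omega,P$. Assume that
\[
|u-\varphi|\le ER^2\quad\mbox{in }{\cal C}_R(z,t),\qquad\sqrt{\eps(R)}\le E\le E_0.
\]
Then there is a polynomial $\varphi'$, with coefficients $\omega',P'$ such that $\sigma+\Delta P'=\Sigma(\omega')$, which satisfies
\[
|\omega'-\omega|+|D^2P'-D^2P|\le(C_1+1)E,\qquad|u-\varphi'|\le\frac E2\Big(\frac Rb\Big)^2\quad\mbox{in }{\cal C}_{R/b}(z,t).
\]
\end{pro}

\begin{proofof}{Proposition \ref{p:flat}}
If not, there is a sequence of counterexamples with $E_j\to0$, and hence $R_j\to\infty$. After a translation, $(z,t)=(0,0)$. We set
\[
w_j(x,t)=\frac{(u^j-\varphi_j)(R_jx,R_j^2t)}{E_jR_j^2},\qquad|w_j|\le1\quad\mbox{on }{\cal D}.
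\]

\step{Step 1: a rough Lipschitz bound}
The time derivative of $u^j-\varphi_j$ is bounded, and so is its Laplacian, which equals $\dot u^j_x-f_x(u^j_x)-\Sigma(\omega_j)$. By Lemma \ref{l:pot} $(ii)$,
\begin{equation}\label{eq:rough}
|w_j(X)-w_j(Y)|\le C\|X-Y\|/E_j\quad\mbox{on }{\cal D}.
\end{equation}

\step{Step 2: a uniform H\"older bound}
Let ${\rm d}(X)\le1$ be the distance, for $\|\cdot\|$, from $X$ to the parabolic boundary of ${\cal D}$. By \eqref{eq:rough}, the quantity
\[
\Theta_j=\sup_{X\ne Y\in{\cal D}}\ \min\big({\rm d}(X),{\rm d}(Y)\big)^\alpha\ \frac{|w_j(X)-w_j(Y)|}{\|X-Y\|^\alpha}
\]
is finite. We claim that it is bounded. Suppose that $\Theta_j\to\infty$ along a subsequence. Choose $X_j=(x_j,s_j)$ and $Y_j$ which realize at least half of the supremum, $X_j$ being the later point. Put
\[
\theta_j=\|X_j-Y_j\|,\qquad d_j=\min({\rm d}(X_j),{\rm d}(Y_j)),\qquad\delta_j=|w_j(X_j)-w_j(Y_j)|\le2.
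\]
From $(d_j/\theta_j)^\alpha\delta_j\ge\Theta_j/2$ we get $d_j/\theta_j\to\infty$ and $\delta_j/\theta_j^\alpha\to\infty$. With \eqref{eq:rough}, the latter gives $\theta_j^{1-\alpha}/E_j\to\infty$. Since $\alpha\le1/2$, we have $\theta_j\ge E_j^2\ge\eps(R_j)$ for large $j$. The functions
\[
\tilde w_j(x,t)=\frac{w_j(x_j+\theta_jx,\ s_j+\theta_j^2t)-w_j(X_j)}{\delta_j}
\]
are therefore of the form required in Lemma \ref{l:lim}, with
\[
r_j=\theta_jR_j\ge\eps(R_j)R_j,\qquad A_j=E_j\delta_j/\theta_j^2\ge E_j\ge\sqrt{\eps(R_j)}.
\]
They vanish at the origin. By the definition of $\Theta_j$, their $C^\alpha$ seminorm on $\{\|X\|\le d_j/(2\theta_j),\ t\le0\}$ is at most $4$. A subsequence converges locally uniformly on $\R^d\times(-\infty,0]$, and its limit is zero by Lemma \ref{l:lim} and Proposition \ref{p:par} $(i)$. But $|\tilde w_j|=1$ at a point with $\|X\|=1$ and $t\le0$. This contradiction proves the claim.

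\step{Step 3: passing to the limit}
Along a subsequence, $w_j\to w$ uniformly on the compact subsets of ${\cal D}$. We use Lemma \ref{l:lim} with $r_j=R_j$ and $A_j=E_j$. Along a further subsequence, the functions $W_j$ converge to a function $W$ as in Proposition \ref{p:par} $(ii)$, and $w_t=W(\Delta w)$. Let $\nu,P$ be given by that proposition, and set
\[
P_j'=P_j+E_jR_j^2P(\cdot/R_j),\qquad\omega_j'=V(\sigma+\Delta P_j')=\omega_j+E_jW_j(\Delta P).
\]
Since $W_j(\Delta P)\to\nu$, the coefficients change by at most $(C_1+o(1))E_j$, and
\[
|u^j-\omega_j't-P_j'|\le\big(C_1b^{-2-\alpha}+o(1)\big)E_jR_j^2\quad\mbox{in }{\cal C}_{R_j/b}(0,0).
\]
So the conclusion holds for large $j$, contrary to the choice of the sequence.
\end{proofof}

We now write $R_n=b^n$. The rate in Proposition \ref{p:rate} ensures that
\[
\zeta_m:=\sum_{k\ge m}\sqrt{\eps(R_k)}\le C\sum_{k\ge m}e^{-c\sqrt k}\longrightarrow0\quad\mbox{as }m\to\infty.
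\]
This summability prevents the local frequency from drifting as the scale decreases.

\begin{cor}\label{c:reg}{\bf (Estimate at good sites)}\\
There are $\delta_0>0$ and $C_2$ such that the following holds for all large $n_0$. Let $z\in{\cal S}(b,n_0)$, $n\ge n_0$ and $\delta\le\delta_0$. Let $u$ be a solution in ${\cal C}_{R_n}(z,t)$ with $|\dot u|\le K$ and $|u_x(s)-vs|\le\delta R_n^2$ there. Then, for $n_0\le m\le n$,
\[
\Omega_m(u;z,t):=\min_{a\ {\rm affine}}\ \max_{(x,s)\in{\cal C}_{R_m}(z,t)}|u_x(s)-vs-a(x)|\le C_2(\delta+\zeta_m)R_m^2.
\]
\end{cor}

\begin{proofof}{Corollary \ref{c:reg}}
Define $e_n=\max(\delta,\sqrt{\eps(R_n)})$ and $e_{k-1}=\max(e_k/2,\sqrt{\eps(R_{k-1})})$. Then $\sum_{k=m}^ne_k\le2(\delta+\zeta_m)$. Choose $\delta_0$ and $n_0$ so that
\[
2(\delta_0+\zeta_{n_0})\le\min\Big(E_0,\frac{v}{4(C_1+1)}\Big).
\]
Starting from $\varphi_n=vs$, Proposition \ref{p:flat} gives successive polynomials $\varphi_k=\omega_ks+P_k$ with $|u-\varphi_k|\le e_kR_k^2$ in ${\cal C}_{R_k}(z,t)$ and
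\[
|\omega_k-v|+|D^2P_k|\le2(C_1+1)(\delta+\zeta_k)\le v/4.
\]
Each $\varphi_k$ is thus balanced, and the induction continues down to $k=m$. We take for $a$ the first order Taylor polynomial of $\varphi_m(\cdot,t)-vt$ at $z$.
\end{proofof}

\section{Periodicity in time: crossing the bad clusters and proof of Theorem \ref{t:main}}\label{S6}

The following proposition holds in any medium which satisfies the regularity condition in (A).

\begin{pro}\label{p:rigid}{\bf (A uniform mean velocity forces periodicity)}\\
Let $U$ solve \eqref{eq:main} on $\Z^d\times\R$ with $|\dot U|\le K$, and let $v>0$. Let ${\cal S}\subset\Z^d$ be a set whose complement has only finite components. Assume that
\begin{equation}\label{eq:unif}
\sup_{x\in Z,\ t\in\R}|U_x(t+s)-U_x(t)-vs|=o(s)\quad\mbox{as }s\to+\infty
\end{equation}
holds for $Z={\cal S}$. Then each $U_x$ is nondecreasing, and $U(t+1/v)=U(t)+1$.
\end{pro}

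\begin{proofof}{Proposition \ref{p:rigid}}
For $s>0$, $n\in\{0,1\}$ and a choice of sign, we put
\[
\Phi^s_x(t)=\pm\big(U_x(t+s)-U_x(t)-n\big),\qquad g_Z(s)=\inf_{Z\times\R}\Phi^s.
\]
The function $g_Z$ is $K$-Lipschitz.

\step{Step 1: no contact}
Suppose that $Z$ satisfies \eqref{eq:unif}, that $vs\ne n$, and that $\Phi^s\ge0$ on $\overline Z\times\R$. We show that $g_Z(s)>0$. For $x\in Z$, the equation and the periodicity of $f_x$ give $\dot\Phi^s_x\ge-(2d+M)\Phi^s_x$. Hence
\[
0\le\Phi^s_x(t-is)\le e^{(2d+M)is}\,\Phi^s_x(t)\quad\mbox{for all integers }i\ge0.
\]
Summation over $0\le i<k$ gives
\[
|U_x(t+s)-U_x(t+s-ks)-kn|\le k\,e^{(2d+M)ks}\,\Phi^s_x(t).
\]
By \eqref{eq:unif}, the left side is at least $k|vs-n|-o(k)$, uniformly on $Z\times\R$. It suffices to fix one large $k$.

\step{Step 2: each component satisfies \eqref{eq:unif}}
Let $B$ be a component of $\Z^d\setminus{\cal S}$, so that $\partial B\subset{\cal S}$. The function $x\mapsto U_x(t+s)-U_x(t)-vs$ has its Laplacian bounded by $2K+2M$. On $B$, its modulus therefore exceeds its maximal modulus on $\partial B$ by at most a constant depending on $B$. So \eqref{eq:unif} holds for $Z=B$. We do not need any uniformity with respect to $B$.

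\step{Step 3: sliding in the time shift}
We consider three choices of the sign, of $n$, and of an interval $I$:
\[
(+,\ 0,\ (0,\infty)),\qquad(+,\ 1,\ (1/v,\infty)),\qquad(-,\ 1,\ (0,1/v)).
\]
In each case $vs\ne n$ on $I$. We move $s$ through $I$, starting from $+\infty$ in the first two cases and from $0$ in the third. The function $g_{\cal S}$, and each function $g_B$, is positive near the starting end. This follows from \eqref{eq:unif} in the first two cases, and from $|\dot U|\le K$ in the third.

Let $I_0\subset I$ be the maximal interval issued from the starting end on which $g_{\cal S}>0$. If some $g_B$ had a first zero $s\in I_0$, we would have $\Phi^s\ge0$ on $\overline B\times\R$, in contradiction with Step 1. Thus $\Phi^s\ge0$ on $\Z^d\times\R$ for all $s\in I_0$. If $I_0\ne I$, its other endpoint $s\in I$ satisfies $g_{\cal S}(s)=0$ and $\Phi^s\ge0$ everywhere, which again contradicts Step 1. So $I_0=I$.

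The first choice now gives the monotonicity. The other two give $U(t+1/v)\ge U(t)+1$ and $U(t+1/v)\le U(t)+1$, by letting $s\to1/v$.
\end{proofof}

\begin{proofof}{Theorem \ref{t:main}}
We work on the event of probability one where $(0,R)$ is good for all large triadic $R$, and where the conclusion of Lemma \ref{l:perc} holds for every triadic $b\ge27$ and all large $n_0$. This event depends neither on $\sigma$ nor on the solution. In Steps 1 and 2 we take $\sigma>\sigma^+$ and $v=V(\sigma)$. Given a bound $K$ on the velocities, we choose $b$ and $n_0$ so that both Corollary \ref{c:reg} and Lemma \ref{l:perc} apply, and we write ${\cal S}={\cal S}(b,n_0)$.

\step{Step 1: proof of 2-$(iii)$}
We first show that a solution $U$ on $\Z^d\times\R$ with $|\dot U|\le K$ is a sliding state as soon as
\begin{equation}\label{eq:exc}
\Omega_m(U;z,t)\le C_2\zeta_mR_m^2\quad\mbox{for all }z\in{\cal S},\ t\in\R,\ m\ge n_0.
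\end{equation}
Indeed, \eqref{eq:exc} gives $|U_z(t)-U_z(t-s)-vs|\le2C_2\zeta_mR_m^2$ for $0\le s\le R_m^2$. Taking the least admissible $m$, we obtain \eqref{eq:unif} on ${\cal S}$, and Proposition \ref{p:rigid} applies. It remains to check the growth in space. Fix $z\in{\cal S}$, and let $a_m$ be optimal in $\Omega_m(U;z,0)$. Then $|a_{m+1}-a_m|\le C\zeta_mR_m^2$ on $Q_{R_m}(z)$. So the slope of $a_m$ is $O(1+\sum_{k<m}\zeta_kR_k)=o(R_m)$, while $a_m(z)=U_z(0)+o(R_m^2)$. Hence $U_x(0)=o(|x|^2)$.

Now let $U$ be as in $(iii)$. For fixed $z\in{\cal S}$ and $t$, Corollary \ref{c:reg} applies for all large $n$, with $\delta\to0$ as $n\to\infty$. This gives \eqref{eq:exc}.

\step{Step 2: proof of 2-$(ii)$ and 2-$(i)$}
Let $K=\sup|\dot u|$, which is finite by Lemma \ref{l:comp}, and let $z\in{\cal S}$. For large $t$, choose $n$ with $R_n^2\le t<R_{n+1}^2$. By Corollary \ref{c:lln}, the hypothesis of Corollary \ref{c:reg} holds with some $\delta$ which tends to $0$ as $t\to\infty$. Therefore
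\begin{equation}\label{eq:limsup}
\limsup_{t\to+\infty}\Omega_m(u;z,t)\le C_2\zeta_mR_m^2\quad\mbox{for all }z\in{\cal S},\ m\ge n_0.
\end{equation}
Let $t_j\to+\infty$ and fix $z_0\in{\cal S}$. Let $a_j$ be the affine function with integer coefficients such that $u(t_j)-a_j\in[0,1)$ at $z_0$ and at its $d$ neighbors in the positive coordinate directions. By \eqref{eq:limsup}, the sequence $u(t_j)-a_j$ is bounded on each cube $Q_{R_m}(z_0)$. The functions $u(t_j+\cdot)-a_j$ solve \eqref{eq:main} and are $K$-Lipschitz in time. So a subsequence converges locally uniformly to a solution $U$ on $\Z^d\times\R$ with $|\dot U|\le K$. By \eqref{eq:limsup}, this limit satisfies \eqref{eq:exc}, and it is a sliding state by Step 1. This proves $(ii)$.

Along the same subsequence, $u_x(t_j+1/v)-u_x(t_j)\to U_x(1/v)-U_x(0)=1$. As the sequence $t_j$ was arbitrary, $(i)$ follows.

\step{Step 3: the other values of the force}
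The function $-u$ solves \eqref{eq:main} with force $-\sigma$ in the medium $-f_x(-\,\cdot)$, which also satisfies (A). Applying the above to this medium, on a second event of probability one, we obtain $\sigma^-\in[-M,M]$, the function $V<0$ on $(-\infty,\sigma^-)$, and Part 2 for $\sigma<\sigma^-$.

By Corollary \ref{c:lln}, $u_x(t)/t\to V(\sigma)$ both for $\sigma>\sigma^+$ and for $\sigma<\sigma^-$. The limits have opposite signs, so $\sigma^-\le\sigma^+$. We set $V=0$ on $[\sigma^-,\sigma^+]$, which makes $V$ continuous. For $\sigma$ in this interval, we compare $u$ with the solutions which have the same initial datum and the forces $\sigma^-\!-\delta$ and $\sigma^+\!+\delta$. Letting $\delta\to0$, we get $u_x(t)/t\to0$.
\end{proofof}

\section{Appendix: an example of non-uniform convergence}

\begin{pro}\label{p:ex}{\bf (Temporal order is not reached uniformly in space)}\\
Consider \eqref{eq:flr} with $0\le k_x\le\bar k$, and assume that $k_0$ is not almost surely constant. Let $\sigma>\bar k$ and $u^0=0$. Then $v=V(\sigma)>0$, and almost surely $\sup_x|u_x(t+1/v)-u_x(t)-1|$ does not tend to $0$.
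\end{pro}

\begin{proofof}{Proposition \ref{p:ex}}
By comparison $(\sigma-\bar k)t\le u_x(t)\le(\sigma+\bar k)t$, so $v>0$. For $k$ in the support of the law of $k_0$, let $y_k$ solve $\dot y=k\sin(2\pi y)+\sigma$ with $y(0)=0$. Then $y_k(t)/t\to\sqrt{\sigma^2-k^2}$, and we can choose $k$ so that this limit differs from $v$.

Almost surely there are arbitrarily large cubes on which $(k_x,\beta_x)$ is arbitrarily close to $(k,0)$. The translates of $u$ to their centers converge to $y_k$, by compactness and uniqueness. Hence $\sup_x|u_x(t)-vt|\ge|y_k(t)-vt|$ for all $t$, and this is not $o(t)$. Uniform convergence in \eqref{eq:order} would imply, by summation over successive periods, that $\sup_x|u_x(t)-vt|=o(t)$.
\end{proofof}

\end{document}
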